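\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\GG{\mathbb G}\def\AA{\mathbb A}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\GL{\mathrm{GL}}\def\ab{\mathrm{ab}}
\def\fM{\mathfrak M}\def\fN{\mathfrak N}\def\fG{\mathfrak G}\def\fT{\mathfrak T}
\def\fU{\mathfrak U}\def\fV{\mathfrak V}\def\fZ{\mathfrak Z}
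\def\ff{\mathfrak f}\def\fl{\mathfrak l}\def\fq{\mathfrak q}\def\fr{\mathfrak r}

\title[Betti numbers of moduli of semistable sheaves]{Lower bounds for the Betti numbers of the moduli space of semistable sheaves on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Coskun--Woolf conjecture on the Betti numbers of Gieseker moduli spaces fails on every polarised surface whenever the rank and the normalised degree have a common factor. If the Picard number is at least two, a fixed Betti number is unbounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected complex projective surface of Picard number $\rho$ with an ample divisor $H$. Let $M(r,c,\Delta)$ be the moduli space of Gieseker semistable sheaves of rank $r\geq1$, first Chern class $c\in\NS(X)$ and discriminant $\Delta$. In rank one this space is $\Pic^c(X)\times\Hilb^\Delta(X)$, and its $i$th Betti number takes a constant value $b_i^{\mathrm{st}}$ for large $\Delta$. Coskun and Woolf \cite{CW} conjecture that, for all $r$, $c$ and $i$,
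\begin{equation}\label{conj}
b_i(M(r,c,\Delta))=b_i^{\mathrm{st}}\qquad\text{for }\Delta\gg0.
\end{equation}

Write $g$ for the positive generator of $\NS(X)\cdot H\subset\ZZ$, and set
\[ m:=\gcd(r,\ c\cdot H/g). \]
If $m=1$, there are no strictly semistable sheaves. We disprove \eqref{conj} in every other case. For $k\in\ZZ$, let $M_k$ be the moduli space with invariants $(r,c)$ and Euler characteristic $-mk$. Its discriminant grows linearly with $k$.

\begin{thm}\label{main}
Suppose that $m\geq2$.
\begin{enumerate}
\item There is an integer $i$ such that $b_i(M_k)>b_i^{\mathrm{st}}$ for all $k\gg0$.
\item If $\rho\geq2$, then $b_{m+1}(M_k)\to\infty$ as $k\to\infty$.
\end{enumerate}
\end{thm}

Taking $c=0$ gives a counterexample on every polarised surface and in every rank $r\geq2$. By the second statement, when $\rho\geq2$ the conjecture cannot be repaired by changing the limit or by allowing it to depend periodically on $\Delta$. That statement also applies to some pairs $(r,c)$ with $c$ primitive.

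\subsection{Earlier work on the conjecture}

The conjecture is an algebraic counterpart of the Atiyah--Jones conjecture for instantons, for which Taubes \cite{Tau} identified the direct limit. For large discriminant, the moduli spaces are irreducible and generically smooth by Gieseker--Li \cite{GL} and O'Grady \cite{OG}, and Li \cite{Li} found the first two Betti numbers in rank two. On a rational surface with $K_X\cdot H<0$, Coskun and Woolf prove stabilisation in a completed Grothendieck ring, which gives \eqref{conj} for the smooth moduli spaces. Mandal \cite{Man} makes this effective on $\PP^2$. The conjecture also holds for smooth moduli spaces on K3 and abelian surfaces; see the references in \cite{CW}.

The ordinary cohomology of moduli spaces with strictly semistable points has been studied for rank two bundles on a curve \cite{CLM} and for O'Grady's two singular symplectic varieties \cite{BG}. Our results also concern ordinary rational cohomology. We make no claim about the case $m=1$, or about the variants of \eqref{conj} for stacks, intersection cohomology or virtual Poincar\'e polynomials.

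\subsection{The rate of growth and the method of proof}

For $m\geq3$ we make Theorem \ref{main}(2) quantitative.

\begin{thm}\label{rate}
If $m\geq3$ and $\rho\geq2$, there is a constant $C>0$ such that
\[ b_{m+1}(M_k)\geq C\,k^{(m-1)(\rho-1)/2}\qquad\text{for }k\gg0. \]
\end{thm}

The constant comes from a lattice point count. For instance, on the anticanonically polarised quadric with $r=3$, $c=0$ and $3\mid c_2$, we obtain $b_4\geq(1/6+o(1))\,c_2$ (Example \ref{quadric}).

The classes that we construct in $H^i(M_k)$ have weight $i-m+1$, so they cannot occur on a smooth projective variety. To find them, we filter the moduli stacks by the length of a Jordan--H\"older filtration. The first page of the resulting spectral sequence is the Chevalley--Eilenberg complex of a Lie algebra, on which the scalar automorphisms of sheaves induce a derivation $D$. The moduli spaces have a similar spectral sequence, in which the Lie algebra is replaced by $\ker D$.

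In \S\ref{sec stacks} we show that the stacks have the cohomology of smooth stacks in low degrees. In \S\ref{sec lie} we deduce that the lowest weight part of the Lie algebra has only quadratic relations, and that the generators of $\ker D$ give classes on $M_k$ (Theorem \ref{key}). The Serre construction bounds the relations (Proposition \ref{serre}), and in \S\ref{sec bounds} we conclude by a count in a free Lie algebra.

Several ingredients have precedents. The spectral sequence is an analogue of the Atiyah--Bredon sequence \cite{Bre}. The operator $D$ is dual to Joyce's translation operator on the homology of moduli stacks \cite{GJT}, which Dotsenko and Mozgovoy \cite{DM} relate to Lie algebras in the setting of quivers. Our use of Proposition \ref{serre} is an algebraic form of Taubes' principle that a relation among arbitrary connections holds among instantons once the charge is raised.

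\subsection{Background on sheaves and weights}

A \emph{class} is a triple $u=(s,\xi,\chi)\in\ZZ_{>0}\times\NS(X)\times\ZZ$, recording rank, first Chern class and Euler characteristic. With $\nu=\xi/s$, its discriminant is defined by
\begin{equation}\label{RR}
\chi=s\big(\chi(\cO_X)+\tfrac12\nu(\nu-K_X)-\Delta(u)\big).
\end{equation}
If $u=u_1+u_2$ and $\eta=\nu_2-\nu_1$, then
\begin{align}
s\Delta(u)&=s_1\Delta(u_1)+s_2\Delta(u_2)-\frac{s_1s_2}{2s}\eta^2,\label{add}\\
\chi(u_1,u_2)&=s_1s_2\big(\chi(\cO_X)+\tfrac12\eta(\eta-K_X)-\Delta(u_1)-\Delta(u_2)\big).\label{euler}
\end{align}

Cohomology has rational coefficients, and inequalities between formal power series are coefficientwise. The cohomology of a pair of finite type quotient stacks carries a functorial mixed Hodge structure, and $H^i$ of a smooth stack has weights at least $i$ \cite{Del}. We say that $\gr^W_wH^i$ has \emph{defect} $i-w$.

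Let $p:\fM_u\to M_u$ be the map from the stack of semistable sheaves of class $u$ to its moduli space. The formation of $Rp_*\QQ$ commutes with base change \cite[Theorem 1.1]{Kin}. A fibre of $p$ is the quotient stack of an affine variety with a single closed orbit, and it retracts onto that orbit \cite{Nee}. Hence, for polystable $E$,
\begin{equation}\label{stalk}
(R^*p_*\QQ)_{[E]}=H^*(B\Aut(E)).
\end{equation}

Fix $x\in X$ and put $Y=X\setminus\{x\}$. By G\"ottsche and Soergel \cite{GS}, the Poincar\'e polynomial of $\Hilb^a(Y)$ is bounded by
\[ F(t):=\prod_{j\geq1}\frac{(1+t^{2j-1})^{b_1(X)}(1+t^{2j+1})^{b_1(X)}}{(1-t^{2j})^{1+b_2(X)}}, \]
with equality in degrees at most $a$. Their formula also gives
\begin{equation}\label{stable}
\sum_ib_i^{\mathrm{st}}t^i=(1+t)^{b_1(X)}F(t)\Pi(t),\qquad\text{where }\Pi(t):=\prod_{j\geq2}(1-t^{2j})^{-1}.
\end{equation}
Their decomposition is compatible with open restriction, so $H^*(\Hilb^aX)\to H^*(\Hilb^aY)$ is onto. By \cite{LQW}, both rings are therefore generated by the K\"unneth components along $X$ of the Chern character of the universal ideal sheaf.

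\section{Cohomology of stacks of torsion-free sheaves}\label{sec stacks}

\subsection{Sheaves of bounded instability}

For $e\geq0$, let $\fN_u^e$ be the stack of torsion-free sheaves of class $u$ with $\mu_{\max}-\mu_{\min}\leq e$. It is of finite type \cite[\S3.3]{HL} and contains $\fM_u$ as an open substack. Let $\fG_u\subset\fM_u$ be the smooth open substack of $\mu$-stable sheaves whose trace-free group $\Ext^2(E,E)_0$ vanishes.

\begin{prop}\label{depth}
Given $e$ and $n$, there is a constant $\Delta_0\geq0$ with the following property. If $u$ has rank at most $r$ and $\Delta(u)\geq\Delta_0$, then $\fG_u$ is non-empty and connected, and
\[ H^i(\fV)\xrightarrow{\ \sim\ }H^i(\fG_u)\qquad(i\leq n) \]
for every open substack $\fG_u\subset\fV\subset\fN^e_u$. In particular, these groups have defect at most $0$.
\end{prop}

\begin{proof}
Rank one is clear. In higher rank we use the following results from \cite{GL,OG}; see also \cite[\S\S5.1, 9.3, 9.4]{HL}. For fixed rank and determinant and large discriminant, the moduli space of $\mu$-stable sheaves is non-empty and irreducible of the expected dimension. Moreover, the codimension of the locus $\Ext^2(E,E)_0\neq0$ tends to infinity with the discriminant. Up to tensoring with line bundles there are finitely many determinants, so these statements are uniform in $u$. Thus $\fG_u$ is irreducible of dimension $d(u):=-\chi(u,u)+p_g(X)$ for $\Delta(u)\gg0$.

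We next bound the locus in $\fN_u^e$ of sheaves that are not $\mu$-stable. Suppose that the Harder--Narasimhan slopes of two torsion-free sheaves $E',E''$ of rank at most $r$ lie in a common interval of length $e$. By Serre duality and the Le Potier--Simpson estimate \cite[\S3.3]{HL}, we have $\dim\Ext^2(E',E'')\leq\beta$ for a constant $\beta$. In particular, $\dim\fN_u^e\leq-\chi(u,u)+\beta$.

If $E\in\fN^e_u$ is not $\mu$-stable, choose a proper saturated subsheaf $E_1$ of maximal slope and put $E_2=E/E_1$. The Harder--Narasimhan slopes of both lie in $[\mu_{\min}(E),\mu_{\max}(E)]$. The stack of such extensions with classes $u_1,u_2$ has dimension at most
\[ -\chi(u_1,u_1)-\chi(u_2,u_2)-\chi(u_2,u_1)+3\beta\ \leq\ d(u)+\chi(u_1,u_2)+3\beta, \]
and it is representable over $\fN_u^e$.

Since $|\eta\cdot H|\leq e$, the Hodge index theorem shows that $\eta^2$ and $\eta(\eta-K_X)-\eta^2/2$ are bounded above. The discriminants $\Delta(u_i)$ are bounded below, by the Bogomolov inequality and \eqref{add} applied to a Harder--Narasimhan filtration. So $\Delta(u_1)$, $\Delta(u_2)$ and $-\eta^2$ are bounded below, and by \eqref{add} their maximum tends to infinity with $\Delta(u)$. By \eqref{euler}, $\chi(u_1,u_2)\to-\infty$ uniformly.

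For large $\Delta(u)$, the complement of $\fG_u$ in $\fN^e_u$ therefore has dimension less than $d(u)-n-1$. The versal deformation space of any $E$ is cut out in $\Ext^1(E,E)$ by $\dim\Ext^2(E,E)_0$ equations \cite{Art}, \cite[\S4.5]{HL}. Hence every component of $\fN^e_u$ has dimension at least $d(u)$, and $\fN^e_u$ is a local complete intersection of pure dimension $d(u)$.

On a local complete intersection, the constant sheaf shifted by the dimension is perverse \cite[Theorem 5.1.20]{Dim}. Applying this to an atlas, we see that local cohomology along a closed substack vanishes in degrees below its codimension. The claim follows by taking the substack $\fV\setminus\fG_u$.
\end{proof}

\subsection{Sheaves that are locally free at a point}

Let $\fT_u$ be the stack of all torsion-free sheaves of class $u$ that are locally free at $x$. Its homology is the direct limit of the homology of its finite type open substacks.

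\begin{prop}\label{serre}
If $u$ has rank $s\geq2$, then
\[ \sum_i\dim H_i(\fT_u)\,t^i\ \leq\ T_s(t):=(1+t)^{b_1(X)}F(t)\prod_{j=1}^s(1-t^{2j})^{-1}. \]
\end{prop}

\begin{proof}
Let $\fT'\to\fT_u$ be the $\GL_s$-torsor of bases $e_1,\dots,e_s$ of $E|_x$. By the Serre spectral sequence of $\fT_u\to B\GL_s$, it is enough to bound the Poincar\'e series of $\fT'$ by $(1+t)^{b_1(X)}F(t)$. We prove this bound for the image of $H_i(\fU)$, where $\fU\subset\fT'$ is any finite type open substack.

Fix $l>i+1$. Choose a line bundle $A$, trivialised at $x$, so ample that the following hold for all $E\in\fU$. The sheaf $E\otimes A$ has no higher cohomology, and its sections surject onto the sum of the fibres at any $l+1$ distinct points where $E$ is locally free. The maps
\[ \phi:(A^{-1})^{\oplus(s-1)}\to E\qquad\text{with }\phi|_x=(e_1,\dots,e_{s-1}) \]
then form an affine bundle over $\fU$.

Let $P$ be the fibre of this bundle at $E$. Consider the tuples $(\phi,y_1,\dots,y_l)$, where $\phi\in P$ and the $y_j$ are distinct points of $Y$ at which $E$ is locally free and $\phi$ drops rank. Each point imposes two conditions, so these tuples form a variety of dimension $\dim P$. If $\phi$ drops rank along a curve, its fibre in this variety has dimension at least $l$. Such $\phi$ therefore have codimension at least $l$ in $P$. For every other $\phi$, the image has finite colength in its saturation and is locally free. It is thus saturated, and the cokernel $Q$ is torsion-free of rank one.

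Let $\fU'$ be the open substack of the affine bundle on which $Q$ is torsion-free. Its complement has codimension at least $l$ in each fibre, so $H_i(\fU')\to H_i(\fU)$ is onto. Push out the universal sequence
\[ 0\to(A^{-1})^{\oplus(s-1)}\to E\to Q\to0 \]
along multiplication by $\lambda\in\AA^1$ on its first term. The new middle term is framed at $x$ by the standard basis of the first term and the image of $e_s$. This defines a homotopy $\fU'\times\AA^1\to\fT'$ from the given map to the map with value $(A^{-1})^{\oplus(s-1)}\oplus Q$.

The latter map factors through the moduli space of rank one torsion-free sheaves of a fixed class that are locally free and framed at $x$. This space is isomorphic to $\Pic^0(X)\times\Hilb^a(Y)$ for some $a$, which gives the bound.
\end{proof}

\section{The Lie algebra of the Jordan--H\"older filtration}\label{sec lie}

Fix $k$, and put $r_0=r/m$ and $d_0=c\cdot H/m$. Let $\Gamma$ be the set of classes
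\[ u=(jr_0,\xi,-jk)\qquad\text{with }j\geq1\text{ and }\xi\cdot H=jd_0, \]
and call $|u|:=j$ the \emph{size} of $u$. The class $v=(r,c,-mk)$ has size $m$, and $M_v=M_k$. Since $r_0$ and $d_0/g$ are coprime, $\Gamma$ consists of all classes with the same reduced Hilbert polynomial as $v$. By \eqref{RR},
\begin{equation}\label{disc}
\Delta(u)=k/r_0+\chi(\cO_X)+\tfrac12\nu(\nu-K_X)\qquad(u\in\Gamma).
\end{equation}
The Hodge index theorem shows that there are $O(k^{(\rho-1)/2})$ classes of any given size with $\Delta(u)\geq0$. By the Bogomolov inequality, $M_u$ is empty for all the others. We only use classes of size at most $m$.

Fix $e$, $n$ and $\Delta_0$ as in Proposition \ref{depth}, and call $u$ \emph{large} if $\Delta(u)\geq\Delta_0$. By \eqref{add}, a sum of large classes in $\Gamma$ is large. Let $M_u^\circ\subset M_u$ be the locus of sheaves whose Jordan--H\"older factors all have large class, and put $\fM_u^\circ=p^{-1}(M_u^\circ)$.

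If $u$ is not large, this locus is empty. If $u$ is large, its complement is the union of the images of the finite direct sum maps $M_{u_1}\times M_{u_2}\to M_u$ with $u_1$ not large. Then $\fM^\circ_u$ is open and contains $\fG_u$. In either case,
\begin{equation}\label{pure}
H^i(\fM_u^\circ)\text{ has defect at most }0\text{ for }i\leq n.
\end{equation}

\subsection{The spectral sequences}

The constructions of this subsection apply equally to the spaces $M_u^\circ$, and they commute with restriction to these open subsets.

Let $Z^a_u\subset M_u$ be the closed set of sheaves with at least $a$ Jordan--H\"older factors, and put $\fZ_u^a=p^{-1}(Z_u^a)$. Set
\[ U=\bigoplus_uH^*(\fM_u,\fZ_u^2),\qquad V=\bigoplus_uH^*(M_u,Z_u^2). \]
The filtration gives a spectral sequence of mixed Hodge structures
\begin{equation}\label{ss}
E_1(a)=\bigoplus_uH^*(\fZ_u^a,\fZ_u^{a+1})\ \Longrightarrow\ \bigoplus_uH^*(\fM_u).
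\end{equation}
The differential $d_l$ maps $E_l(a)$ to $E_l(a-l)$, and it raises both degree and defect by one. There is a similar spectral sequence for the spaces $M_u$.

\begin{lemma}\label{sym}
Pullback by the direct sum maps identifies $E_1(a)$ with $(U^{\otimes a})^{S_a}$. For the moduli spaces, the corresponding term is $(V^{\otimes a})^{S_a}$.
\end{lemma}

\begin{proof}
Consider
\[ \coprod\fM_{u_1}\times\dots\times\fM_{u_a}\xrightarrow{\ p'\ }\coprod M_{u_1}\times\dots\times M_{u_a}\xrightarrow{\ \sigma\ }Z^a_u, \]
where the unions are over $u_1+\dots+u_a=u$. The map $\sigma$ is finite, and $\sigma^{-1}(Z_u^{a+1})$ is the locus where some factor is not stable. By base change and the K\"unneth formula, it suffices to show that
\[ Rp_*\QQ\to(\sigma_*Rp'_*\QQ)^{S_a} \]
is an isomorphism on $Z^a_u\setminus Z^{a+1}_u$.

A point of this stratum is a sum $E=\bigoplus E_j^{\oplus a_j}$ with the $E_j$ distinct and stable, and $\sum a_j=a$. Its preimage under $\sigma$ is a single $S_a$-orbit with stabiliser $\prod S_{a_j}$. By \eqref{stalk}, the map on stalks is the isomorphism
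\[ H^*\big(B\textstyle\prod\GL_{a_j}\big)\to H^*(B\GG_m^a)^{\prod S_{a_j}}. \]
For the moduli spaces, both stalks are $\QQ$.
\end{proof}

Direct sum is associative and commutative, and it maps $\fZ^a\times\fZ^b$ into $\fZ^{a+b}$. The dual of $(E_1,d_1)$ is therefore a commutative differential graded algebra without unit. By Lemma \ref{sym} it is free, and its differential is quadratic on the generators. Equivalently, $d_1:(U^{\otimes2})^{S_2}\to U$ is a Lie bracket, and $(E_1,d_1)$ is the reduced Chevalley--Eilenberg chain complex of $U$. In the same way $V$ is a Lie algebra, and $p^*:V\to U$ is a homomorphism.

We always use the cohomological degree. Thus brackets have degree $+1$, and in all our Lie algebras an element of degree $i$ has parity $i+1$.

Tensoring a sheaf with a one-dimensional vector space gives an action $B\GG_m\times\fM_u\to\fM_u$ preserving the filtration. Write $H^*(B\GG_m)=\QQ[\tau]$, and let $D\alpha$ be the coefficient of $\tau$ in the pullback of a class $\alpha$ by this action. With $\cE$ the universal sheaf, set
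\[ \theta:=c_1\big((\det\cE)|_{\fM_u\times\{x\}}\big)/r_0. \]
We also write $\theta$ for multiplication by this class. Both operators preserve the defect.

\begin{lemma}\label{weyl}
The operators $D$ and $\theta$ are derivations of the Lie algebra $U$, and $[D,\theta]=|u|$ on $U_u$. The map $p^*$ identifies $V$ with $U^D:=\ker D$.
\end{lemma}

\begin{proof}
Both operators commute with $d_1$. They are derivations because the direct sum map is equivariant for the diagonal action and pulls $\theta$ back to $\theta\otimes1+1\otimes\theta$. The commutator is $|u|$ because $D$ satisfies the Leibniz rule for cup products and scalars act on $\det\cE$ with weight $|u|r_0$.

By \eqref{stalk}, the powers of $\theta$ define a map $\bigoplus_j\QQ[-2j]\to Rp_*\QQ$ which is an isomorphism over the stable locus. Hence $U=(p^*V)[\theta]$. Since $D$ kills $p^*V$, the last claim follows.
\end{proof}

Consider any graded vector space $N$ with operators $D,\theta$ such that $D$ is locally nilpotent and $[D,\theta]$ is a non-zero scalar. Then $N=N^D[\theta]$. In particular,
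\begin{equation}\label{exact}
N\mapsto N^D\text{ is exact on such spaces.}
\end{equation}

\subsection{The part of lowest weight}

Let $U^\circ$ and $V^\circ$ be the Lie algebras attached to the open subsets $M_u^\circ$. Define
\[ \fl:=\bigoplus_{u,i}W_{i-|u|+1}(U_u^\circ)^i. \]
This is a Lie subalgebra of $U^\circ$ preserved by $D$ and $\theta$. Its part of size one is
\[ \fl_1=\bigoplus_{|u|=1,\ u\text{ large}}\ \bigoplus_iW_iH^i(\fM_u). \]
The part of size two of the free Lie algebra on $\fl_1$ is $(\fl_1^{\otimes2})^{S_2}$.

\begin{defn}
Let $\fq$ be the quotient of the free Lie algebra on $\fl_1$ by the ideal generated by the kernel of the bracket $(\fl_1^{\otimes2})^{S_2}\to\fl$. We call this kernel the \emph{space of relations}. The derivations $D$ and $\theta$ act on $\fq$.
\end{defn}

\begin{thm}\label{key}
Suppose that $m\geq2$.
\begin{enumerate}
\item For $i\leq n$, the part of $(\fq^D)^{\ab}$ of class $v$ and degree $i$ is a subquotient of $H^i(M_v)$.
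\item For $|w|=2$ and $i<n$, the relations of class $w$ lying in degree $i+1$ of the free Lie algebra are the pullbacks of $W_iH^i(\fM_w^\circ)$ by the direct sum maps.
\end{enumerate}
\end{thm}

\begin{proof}
We work in degrees at most $n$, with the spectral sequence \eqref{ss} for the stacks $\fM_u^\circ$.

First, $U^\circ_u$ has defect at most $|u|-1$. For $|u|=1$ this is \eqref{pure}. In general, induction and Lemma \ref{sym} show that $E_1(a)_u$ has defect at most $|u|-a$ for $a\geq2$. So the cohomology of $\fZ^2_u\cap\fM^\circ_u$ has defect at most $|u|-2$. The claim now follows from \eqref{pure} and the exact sequence
\[ H^{i-1}(\fZ^2_u\cap\fM_u^\circ)\to(U_u^\circ)^i\to H^i(\fM_u^\circ). \]
It follows that the part of $E_1(a)_u$ of maximal defect $|u|-a$ is $(\fl^{\otimes a})^{S_a}_u$. Statement (2) is the weight $i$ part of the long exact sequence of the pair $(\fM_w^\circ,\fZ_w^2\cap\fM_w^\circ)$.

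By \eqref{pure}, no class of positive defect survives in the spectral sequence. Let $|u|=j\geq2$. A class in $\fl_u$ has defect $j-1>0$, so it is a boundary. It must come from defect $j-2$, which occurs in $E_1(a)_u$ only for $a\leq2$. Thus $H_1(\fl)$ vanishes in sizes at least two.

Now let $j\geq3$. A $d_1$-cycle in $(\fl^{\otimes2})^{S_2}_u$ is a permanent cycle of defect $j-2>0$, so it too is a boundary. It must come from defect $j-3$, which occurs only for $a\leq3$. Thus $H_2(\fl)$ vanishes in sizes at least three.

For a positively graded Lie algebra, $H_1$ and $H_2$ are the spaces of minimal generators and minimal relations. Brackets raise the degree, so this description can be applied in our range of degrees. We conclude that $\fq\to\fl$ is an isomorphism in degrees at most $n$.

Next consider the spectral sequence for $M_v^\circ$. By Lemma \ref{weyl}, the part of $V^\circ_u$ of maximal defect is $\fl_u^D$. Comparing defects as above, the only boundaries in $\fl_v^D$ are the elements of $[\fl^D,\fl^D]_v$. Hence the map $V_v^\circ\to H^*(M_v^\circ)$ induces an injection
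\[ (\fl^D)^{\ab}_v\hookrightarrow H^*(M_v^\circ). \]

It remains to extend these classes to $M_v$. The restriction $U\to U^\circ$ is a Lie homomorphism commuting with $D$ and $\theta$. It is surjective in size one, since there $M_u^\circ$ is either $M_u$ or empty. Its image therefore contains $\fl$. By \eqref{exact} and Lemma \ref{weyl}, the image of $V\to V^\circ$ contains $\fl^D$. So $(\fl^D)_v^{\ab}$ lies in the image of $H^*(M_v)\to H^*(M^\circ_v)$, which proves (1).
\end{proof}

\section{The lower bounds for the Betti numbers}\label{sec bounds}

\subsection{A computation in a free Lie algebra}

Let $B$ be a quotient of $\fl_1^D$, graded by class and degree. Then $B[\theta]$ is a quotient of $\fl_1=\fl_1^D[\theta]$. Let $\ff$ be the free Lie algebra on $B[\theta]$, let $\fr\subset\ff$ be the image of the space of relations, and let $(\fr)$ be the ideal it generates. The operators $D$ and $\theta$ act on $\ff$ as derivations and preserve $\fr$.

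Let $L$ be the free Lie algebra on $B$, with $L_j$ its part of size $j$, and set
\[ K:=\ker\big([\ ,\ ]:B\otimes L_{m-1}\to L_m\big). \]
We grade $K$ as a subspace of $B^{\otimes m}$, with no shift. The bracket is surjective, and the multilinear part of a free Lie algebra on $j$ letters has dimension $(j-1)!$. Hence
\begin{equation}\label{schur}
K\cong(\kappa\otimes B^{\otimes m})^{S_m}
\end{equation}
for a representation $\kappa$ of $S_m$ that is independent of $B$ and has dimension
\[ m(m-2)!-(m-1)!=(m-2)!. \]

\begin{cor}\label{count}
For $i\leq n$, we have
\[ b_i(M_v)\geq\dim K_v^{\,i-m-1}-\dim(\fr)_v^i. \]
If $B$ is concentrated in degree $0$, $m\geq3$ and $i=m+1$, then the same inequality holds with $\fr$ replaced by $\fr_0[\theta]$. Here $\fr_0$ is spanned by the relations coming from the groups $H^0(\fM^\circ_w)$.
\end{cor}

\begin{proof}
By \eqref{exact}, the surjection $\fq\to\ff/(\fr)$ gives a surjection $\fq^D\to\ff^D/(\fr)^D$. So $(\fq^D)^{\ab}$ surjects onto the quotient of $(\ff^D)^{\ab}$ by the image of $(\fr)^D$.

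Grade $\ff$ by the total exponent of $\theta$, which we call the \emph{order}. The part of order zero is $L$. The part $\ff^{(1)}$ of order one is the free $L$-module on $B\theta$, and $D:\ff^{(1)}\to L$ is an $L$-linear surjection. If $N$ is its kernel, then the part of $(\ff^D)^{\ab}$ of order one is $H_0(L,N)$. We have an exact sequence
\[ 0\to H_1(L,L)\to H_0(L,N)\to H_0(L,\ff^{(1)})=B\theta. \]
As $L$ is free, $H_1(L,L)$ is the kernel of the bracket $B\otimes L\to L$. So $H_0(L,N)$ is isomorphic to $K$ in size $m$. The factor $\theta$ and the $m-1$ brackets shift the degree by $m+1$. The first inequality now follows from Theorem \ref{key}(1).

If $B$ lies in degree $0$, the elements of size $m$ and degree $m+1$ are those of order one. In order one, $\fr$ is the sum of $\theta\fr_0$ and a space $\fr_1$ killed by $D$. The part of $(\fr)^D$ of order one is therefore spanned by that of $(\fr_0[\theta])^D$ and by the $L$-module generated by $\fr_1$. In size $m\geq3$ this module lies in $[\ff^D,\ff^D]$, so it can be omitted.
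\end{proof}

\subsection{A proof of the growth estimate}

\begin{proof}[Proof of Theorem \ref{rate}]
Take $e=0$ and $n=m+1$, and let $B$ be the degree zero part of $\fl_1^D$. By Proposition \ref{depth}, it has one basis element for each large class of size one.

Let $N_k$ be the number of ordered $m$-tuples of pairwise distinct large classes of size one with sum $v$. The group $S_m$ acts freely on these tuples, so \eqref{schur} gives
\[ \dim K^0_v\geq\frac{N_k}{m(m-1)}. \]

The stacks $\fM^\circ_w$ are connected or empty, so $\fr_0$ has dimension at most one in each class. The part of $(\fr_0[\theta])_v$ of order one is spanned by brackets of one element of $\fr_0$ with $m-2$ basis elements of $B$, with $\theta$ applied to one of these $m-1$ entries. Their classes add up to $v$, so there are $O(k^{(m-2)(\rho-1)/2})$ such brackets. Corollary \ref{count} gives
\begin{equation}\label{lattice}
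b_{m+1}(M_k)\geq\frac{N_k}{m(m-1)}-O\big(k^{(m-2)(\rho-1)/2}\big).
\end{equation}

Since $g$ divides $d_0$, there are tuples $(\xi_1,\dots,\xi_m)$ in $\NS(X)$ with $\xi_j\cdot H=d_0$ and $\sum\xi_j=c$. They form a torsor under a finitely generated abelian group of rank $(m-1)(\rho-1)$. Rescale by $k^{-1/2}$. By \eqref{disc}, the region in which all the classes are large converges to
\[ \Big\{(\eta_j)\in(H^\perp_{\mathbb R})^m:\ \sum\eta_j=0,\ -\eta_j^2\leq2r_0\Big\}, \]
which is a compact convex body with non-empty interior. Tuples with a repeated entry are negligible. So $N_k$ is asymptotic to a positive multiple of $k^{(m-1)(\rho-1)/2}$, and the theorem follows from \eqref{lattice}.
\end{proof}

\begin{ex}\label{quadric}
Let $X=\PP^1\times\PP^1$, $H=-K_X$, $r=3$ and $c=0$, so that $m=3$ and $c_2=3k+3$. The classes of size one have $\xi=(a,-a)$ and $\Delta=k+1-a^2$. Counting triples of integers with sum zero gives $N_k\sim3k$. Hence $b_4(M_k)\geq(1/6+o(1))\,c_2$.
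\end{ex}

\subsection{A proof of the main theorem}

We now choose $B$ so that Proposition \ref{serre} controls all the relations.

\begin{prop}\label{hilb}
Fix $n$ and a finite set $\Xi$ of elements $\xi\in\NS(X)$ with $\xi\cdot H=d_0$. There are $e$ and $\Delta_0$ such that, for all $k\gg0$, one can choose $B$ with the following properties.
\begin{enumerate}
\item $B=\bigoplus_{\xi\in\Xi}B_\xi$, where $B_\xi$ has class $(r_0,\xi,-k)$ and its Poincar\'e polynomial is the truncation of $F$ to degrees at most $n$.
\item For $|w|=2$ and $i<n$, the dimension of $\fr_w^{i+1}$ is at most the coefficient of $t^i$ in $T_{2r_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may treat the finitely many residue classes of $k$ modulo $r_0$ separately, and then take the largest $e$ and $\Delta_0$. Fix a large integer $k_0$ in a given residue class.

For $\xi\in\Xi$, choose a line bundle $A_\xi$ of class $\xi$. Let $a_\xi$ be the length of $Z$ for which $\cO_X^{\oplus(r_0-1)}\oplus(I_Z\otimes A_\xi)$ has Euler characteristic $-k_0$. We take $k_0$ so large that all $a_\xi\geq n$. Tensoring these sheaves with a variable line gives a family over
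\[ S_\xi:=\Hilb^{a_\xi}(Y)\times B\GG_m. \]

For each class $w_0=(2r_0,\zeta,-2k_0)$ with $\zeta\in\Xi+\Xi$, direct sum defines a map
\[ \coprod_{\xi+\xi'=\zeta}S_\xi\times S_{\xi'}\to\fT_{w_0}. \]
Its kernel on homology in degrees at most $n$ is finite-dimensional. So the map factors through a finite type open substack $\fU_{w_0}$ in which this kernel already vanishes. By Proposition \ref{serre}, the rank of
\begin{equation}\label{small}
H^i(\fU_{w_0})\to\bigoplus_{\xi+\xi'=\zeta}H^i(S_\xi\times S_{\xi'})\qquad(i\leq n)
\end{equation}
is at most the coefficient of $t^i$ in $T_{2r_0}$.

Choose $e$ such that $\mu_{\max}-\mu_{\min}$ is at most $e/2$ on the $S_\xi$ and at most $e$ on the $\fU_{w_0}$. Then choose $\Delta_0$ by Proposition \ref{depth}. None of these choices depends on $k$.

Write $k=k_0+r_0\ell$, and let $J$ be the ideal of a subscheme of length $\ell$ supported at $x$. On sheaves that are locally free at $x$, the modification $E\mapsto E\otimes J$ preserves flat families, torsion-freeness and Harder--Narasimhan slopes. Put $u=(r_0,\xi,-k)$, $u'=(r_0,\xi',-k)$ and $w=u+u'$. We obtain a commutative diagram
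\begin{equation}\label{diagram}
\begin{array}{ccccc}
S_\xi\times S_{\xi'}&\xrightarrow{\ \otimes J\ }&\fN_u^{e/2}\times\fN_{u'}^{e/2}&\hookleftarrow&\fM_u\times\fM_{u'}\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
\fU_{w_0}&\xrightarrow{\ \otimes J\ }&\fN_w^e&\hookleftarrow&\fM_w^\circ
\end{array}
\end{equation}
whose vertical maps are direct sums. Here $k$ is large enough that $u$ and $u'$ are large. By Proposition \ref{depth}, the inclusions induce isomorphisms on cohomology in degrees at most $n$.

In these degrees we thus have a pullback map
\[ \bigoplus_iW_iH^i(\fM_u)\to H^*(S_\xi)=H^*(\Hilb^{a_\xi}Y)[\tau]. \]
It commutes with $D$ and sends $\theta$ to $\tau$. We claim that it is surjective. The source contains all polynomials in the K\"unneth components of $\ch(\cE)$. The pullback of $\ch(\cE)$ is
\[ \exp(\tau)\,\big(r_0-1+\ch(\mathcal I)\exp(\xi)\big)\,(1-\ell[x]), \]
where $\mathcal I$ is the universal ideal sheaf. Its K\"unneth components generate a ring containing $\tau$ and the K\"unneth components of $\ch(\mathcal I)$. This ring is all of $H^*(S_\xi)$.

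By \eqref{exact}, $B_\xi:=H^{\leq n}(\Hilb^{a_\xi}Y)$ is a quotient of $\fl_u^D$, which gives (1). By Theorem \ref{key}(2) and \eqref{diagram}, the space $\fr_w^{i+1}$ lies in the image of \eqref{small}, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2). By Theorem \ref{rate}, only the case $m=2$ remains. Since $\rho\geq2$, for any $N$ we can choose $\Xi$ containing $N$ disjoint two-element sets $\{\xi,c-\xi\}$. Apply Proposition \ref{hilb} with $n=3$. Then $\dim K_v^0\geq N$ by \eqref{schur}. On the other hand $(\fr)_v^3=\fr_v^3$, and its dimension is at most the coefficient $\gamma$ of $t^2$ in $T_r$. By Corollary \ref{count}, $b_3(M_k)\geq N-\gamma$ for all $k\gg0$. As $\gamma$ does not depend on $N$, this proves (2).

For (1), choose $\xi$ with $\xi\cdot H=d_0$ and put $\Xi=\{\xi,\ c-(m-1)\xi\}$. Let $P(t)$ be the Poincar\'e series of $(\kappa\otimes B^{\otimes m})_v^{S_m}$ when each $B_\xi$ has Poincar\'e series $F$. The part of $(\fr)$ of size $m$ is spanned by brackets of one relation with $m-2$ elements of $B[\theta]$. There are at most three classes of relations and at most two classes of generators. So Proposition \ref{hilb} and Corollary \ref{count} show that, for each $i$ and all $k\gg0$, the number $b_i(M_k)$ is at least the coefficient of $t^i$ in
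\[ \Phi(t):=t^{m+1}P(t)-3\,t^{m-1}\,T_{2r_0}(t)\left(\frac{2F(t)}{1-t^2}\right)^{m-2}. \]
It suffices to show that some coefficient of $\Phi$ exceeds the corresponding coefficient of \eqref{stable}. All these series converge absolutely for $0<t<1$, and we compare them as $t\to1$.

Compute $P(t)$ by averaging graded traces over $S_m$. At least one $m$-tuple in $\Xi$ has sum $c$, so the identity contributes at least $F(t)^m/(m(m-1))$. Any other permutation has at most $m-1$ cycles, and a cycle of length $l$ contributes a factor of absolute value at most $2F(t^l)\leq2F(t)$. These permutations therefore contribute $O(F(t)^{m-1})$.

The subtracted term of $\Phi$ is $F(t)^{m-1}$ times a rational function of $t$, and $F(t)$ grows faster than every power of $(1-t)^{-1}$. Hence
\[ \Phi(t)\geq\Big(\frac1{m(m-1)}+o(1)\Big)F(t)^m. \]
Finally, $b_2(X)\geq1$ gives $F(t)\geq\Pi(t)^2$, so $F(t)^m\geq F(t)\Pi(t)^2$. Since $\Pi(t)\to\infty$, we have
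\[ \Phi(t)>(1+t)^{b_1(X)}F(t)\Pi(t)=\sum_ib_i^{\mathrm{st}}t^i \]
for $t$ close to $1$. Thus some coefficient of $\Phi$ exceeds $b_i^{\mathrm{st}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Art} I.~V. Artamkin, \emph{On deformation of sheaves}, Math. USSR Izv. 32 (1989).

\bibitem{BG} V.~Bertini and F.~Giovenzana, \emph{Hodge structure of O'Grady's singular moduli spaces}, arXiv:2203.07917.

\bibitem{Bre} G.~E. Bredon, \emph{The free part of a torus action and related numerical equalities}, Duke Math. J. 41 (1974).

\bibitem{CLM} S.~E. Cappell, R.~Lee and E.~Y. Miller, \emph{The action of the Torelli group on the homology of representation spaces is nontrivial}, Topology 39 (2000).

\bibitem{CW} I.~Coskun and M.~Woolf, \emph{The stable cohomology of moduli spaces of sheaves on surfaces}, J. Differential Geom. 121 (2022), 291--340.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

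\bibitem{Dim} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem{DM} V.~Dotsenko and S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem{GL} D.~Gieseker and J.~Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. 9 (1996).

\bibitem{GS} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).

\bibitem{GJT} J.~Gross, D.~Joyce and Y.~Tanaka, \emph{Universal structures in $\mathbb C$-linear enumerative invariant theories}, arXiv:2005.05637.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Kin} T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.

\bibitem{Li} J.~Li, \emph{The first two Betti numbers of the moduli spaces of vector bundles on surfaces}, Comm. Anal. Geom. 5 (1997).

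\bibitem{LQW} W.-P. Li, Z.~Qin and W.~Wang, \emph{Vertex algebras and the cohomology ring structure of Hilbert schemes of points on surfaces}, Math. Ann. 324 (2002).

\bibitem{Man} S.~Mandal, \emph{On the stabilization of the Betti numbers of the moduli space of sheaves on $\PP^2$}, arXiv:1908.09977.

\bibitem{Nee} A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. 122 (1985).

\bibitem{OG} K.~G. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. 123 (1996).

\bibitem{Tau} C.~H. Taubes, \emph{The stable topology of self-dual moduli spaces}, J. Differential Geom. 29 (1989).

\end{thebibliography}

\end{document}
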